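\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Gr}{{\rm G}(n,m)}
\newcommand{\PS}{\widetilde{\Psi}_{m,q}}
\newcommand{\Aq}{\widetilde{A}_{m,q}}
\newcommand{\Ap}{\widetilde{A}_{m,q,p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{A direct solution of the $L_p$ centro-sectional Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"or\"oczky, Liu, You \cite{BLY26} solved the $L_p$ centro-sectional Minkowski problem for $p>1$ and $q>0$ by treating discrete measures first and then passing to a limit. We give a short proof of their theorem, in its full generality, that uses no approximation. The extremal body is varied directly, even if the origin lies on its boundary. Multiplicative perturbations of the support function give the equation, and adding a single point to the body gives the boundary condition.
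\end{abstract}

\maketitle

\section{Introduction}

The centro-sectional measures of Cai, Leng, Wu, Xi \cite{CLWX26} are the differentials of the moments of the volumes of central sections of a convex body. Their $L_p$ versions were introduced by B\"or\"oczky, Liu, You \cite{BLY26}, on the model of the $L_p$ dual curvature measures of Lutwak, Yang, Zhang \cite{LYZ18}. This note gives a simpler proof of the main existence theorem of \cite{BLY26}.

We keep the notation of \cite{BLY26}. Thus $o$ is the origin of $\R^n$, $B^n$ is the unit ball, $\omega_n$ is its volume, and $\HH^k$ is the $k$-dimensional Hausdorff measure. A convex body is a compact convex set with non-empty interior. The compact convex sets containing $o$ form the family $\mathcal{K}^n_o$, and those having $o$ as an interior point form $\mathcal{K}^n_{(o)}$. For $K\in\mathcal{K}^n_o$, the support and radial functions on $S^{n-1}$ are $h_K(v)=\max_{x\in K}\langle x,v\rangle$ and $\varrho_K(u)=\max\{t\geq 0:tu\in K\}$.

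Let $K\in\mathcal{K}^n_o$ be a convex body. The points $x\in\partial K$ with a unique exterior unit normal $\nu_K(x)$ form a Borel set $\partial'K$ of full $\HH^{n-1}$ measure in $\partial K$ (see Schneider \cite{Sch14}). We split it into
$$
\Xi_K=\{x\in\partial'K:\langle x,\nu_K(x)\rangle=0\}
\mbox{ \ and \ }
\partial^+K=\partial'K\backslash\Xi_K.
$$
Let $\Theta_K=\{x/\|x\|:x\in\partial^+K\}$, and let $\alpha_K(u)=\nu_K(\varrho_K(u)u)$ for $u\in\Theta_K$.

Throughout, $m\in\{1,\ldots,n-1\}$ and $q>0$. Let $\nu_{n,m}$ be the Haar probability measure on the Grassmannian $\Gr$. For $K\in\mathcal{K}^n_o$ and $\xi\in\Gr$, put
$$
s_K(\xi)=\HH^m(K\cap\xi)
\mbox{ \ and \ }
\PS(K)=\int_{\Gr}s_K^q\,d\nu_{n,m}.
$$
The functional $\PS$ is increasing and homogeneous of degree $mq$. The Radon transform of a function $f$ on $S^{n-1}$ and the dual Radon transform of a function $F$ on $\Gr$ are
\begin{align*}
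\RR_mf(\xi)&=\int_{\xi\cap S^{n-1}}f\,d\HH^{m-1},\\
\RR_m^*F(u)&=\frac{m\omega_m}{n\omega_n}\int_{{\rm G}(u^\bot,m-1)}F(\zeta+\R u)\,d\zeta,
\end{align*}
where $d\zeta$ is the Haar probability measure. The centro-sectional measure of a convex body $K\in\mathcal{K}^n_o$ is defined on Borel sets $\eta\subset S^{n-1}$ by
\begin{equation}
\label{A-def}
\Aq(K,\eta)=\int_{\{u\in\Theta_K:\,\alpha_K(u)\in\eta\}}\varrho_K^m\cdot\RR_m^*(s_K^{q-1})\,d\HH^{n-1}.
\end{equation}
It is homogeneous of degree $mq$ in $K$, and it vanishes on $\{h_K=0\}$. If $\HH^{n-1}(\Xi_K)=0$, then the $L_p$ centro-sectional measure is given by $d\Ap(K,\cdot)=h_K^{-p}\,d\Aq(K,\cdot)$.

The $L_p$ centro-sectional Minkowski problem asks which measures arise in this way. Its prototype is Lutwak's $L_p$ Minkowski problem \cite{Lut93}, solved for $p>1$ by Chou, Wang \cite{ChW06} and by Hug, Lutwak, Yang, Zhang \cite{HLYZ05}. Already there the origin may lie on the boundary of the solution, and this is why the equation below has $h_K^p$ on its right hand side. The $L_p$ dual Minkowski problem for $p>1$ and $q>0$ was solved by B\"or\"oczky, Fodor \cite{BoF19}. We prove the following result, which is Theorem~1.1 of \cite{BLY26}.

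\begin{theorem}[B\"or\"oczky, Liu, You]
\label{main}
Let $m\in\{1,\ldots,n-1\}$, $p>1$ and $q>0$ with $p\neq mq$. A finite Borel measure $\mu$ on $S^{n-1}$ admits a convex body $K\in\mathcal{K}^n_o$ with
\begin{equation}
\label{problem}
d\Aq(K,\cdot)=h_K^p\,d\mu,\quad \HH^{n-1}(\Xi_K)=0,\quad \Ap(K,S^{n-1})<\infty
\end{equation}
if and only if $\mu$ is not concentrated on a closed hemisphere.

Moreover, every solution $K$ of \eqref{problem} lies in $\mathcal{K}^n_{(o)}$ and satisfies $\Ap(K,\cdot)=\mu$ in each of the following cases:
\begin{enumerate}
\item[(a)] $m\geq 2$ and $p\geq m$;
\item[(b)] $m=1$ and $p\geq q$;
\item[(c)] $\mu$ is discrete, that is, it has finite support. In this case $K$ is a polytope.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item The first two conditions in \eqref{problem} show that $\Ap(K,\cdot)$ is the restriction of $\mu$ to $\{h_K>0\}$. Hence they imply the third.
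\item As in \cite{BLY26}, the equation with $m\PS(K)\cdot\mu$ in place of $\mu$ is solved for $p=mq$ as well (see Proposition~\ref{extremal}).
\end{itemize}

\medskip

The proof in \cite{BLY26} follows the scheme of \cite{HLYZ05} and \cite{BoF19}, which is also used in the recent work of Gong \cite{Gon26} on a related problem. The variational formula of \cite{CLWX26} needs an interior origin. So one first shows that the extremal polytope of a discrete measure has this property, and then approximates $\mu$ by discrete measures. The limit requires uniform bounds for the polytopes, the weak continuity of $\Aq$ on all of $\mathcal{K}^n_o$, and a further argument with curvature measures to get $\HH^{n-1}(\Xi_K)=0$.

We use the same extremal problem, but for $\mu$ itself, and none of these steps is needed. There are two points. First, the Wulff shape of $h_Ke^{t\varphi}$ lies between two dilates of $K$, wherever in $K$ the origin is. This makes the variational formula valid for boundary origins too, with a short proof. Second, adding to $K$ one suitable point at distance $t$ from $o$ costs $O(t^p)$ in the constraint, while it gains at least a constant times $t$ if $\HH^{n-1}(\Xi_K)>0$.

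Several ingredients come from earlier work. For interior origins, the derivative of the radial function in Proposition~\ref{variation} is due to Huang, Lutwak, Yang, Zhang \cite{HLYZ16}, and the proposition itself is due to \cite{CLWX26}. The comparison of $t$ with $t^p$ is made for polytopes in \cite{HLYZ05,BoF19,BLY26}. Santambrogio \cite{San16} uses a competitor in a similar spirit to obtain the boundary condition for moment measures. Lemma~\ref{density} (ii) and the divergent integral used for (a) and (b) appear in \cite{BLY26}. All that we need from these papers is proved below.

Section~\ref{secformulas} recalls the classical integral formulas that we use, and Section~\ref{secvariation} studies how $\PS$ changes under perturbations. Section~\ref{secextremal} treats the extremal body and the properties of an arbitrary solution. Theorem~\ref{main} is deduced in Section~\ref{secproof}.

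\section{Some integral formulas over the Grassmannian and the boundary}
\label{secformulas}

Non-negative Borel functions $f$ on $S^{n-1}$ and $F$ on $\Gr$ satisfy the classical duality relation
\begin{equation}
\label{duality}
\int_{\Gr}F\cdot\RR_mf\,d\nu_{n,m}=\int_{S^{n-1}}f\cdot\RR_m^*F\,d\HH^{n-1}.
\end{equation}
Indeed, each side is $m\omega_m$ times the integral of $f(u)F(\xi)$ with respect to the unique $O(n)$-invariant probability measure on the pairs $(u,\xi)$ with $u\in\xi\cap S^{n-1}$ (see Schneider, Weil \cite{ScW08}, Section~7.1). For a Borel set $X\subset\R^n$, the choice $f(u)=\int_0^\infty\mathbf{1}_X(ru)r^{m-1}\,dr$ gives
\begin{equation}
\label{duality-space}
\int_{\Gr}F(\xi)\,\HH^m(X\cap\xi)\,d\nu_{n,m}(\xi)=\int_X\|x\|^{m-n}\,\RR_m^*F\left(\frac{x}{\|x\|}\right)dx.
\end{equation}

We also use the area formula (see Federer \cite{Fed69}, Section~3.2). If $T$ is an injective locally Lipschitz map on a Borel subset $X$ of a $k$-dimensional Lipschitz submanifold, and $J$ is its tangential Jacobian, then $\int_{T(X)}g\,d\HH^k=\int_X(g\circ T)J\,d\HH^k$ for every Borel $g\geq 0$.

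Let $K\in\mathcal{K}^n_o$ be a convex body. The radial projection is injective on the set $\{\varrho_K(u)u:\varrho_K(u)>0\}$, which contains $\partial^+K$, and its Jacobian at $x\in\partial'K\backslash\{o\}$ is $\langle x,\nu_K(x)\rangle\|x\|^{-n}$. This vanishes on $\Xi_K$. Hence the area formula gives
\begin{equation}
\label{null}
\HH^{n-1}(N_K)=0\mbox{ \ for \ }N_K=\{\varrho_K>0\}\backslash\Theta_K,
\end{equation}
and it turns \eqref{A-def} into
\begin{equation}
\label{A-boundary}
\int_{S^{n-1}}g\,d\Aq(K,\cdot)=\int_{\partial^+K}g(\nu_K(x))\,\langle x,\nu_K(x)\rangle\,w_K(x)\,d\HH^{n-1}(x)
\end{equation}
for Borel $g\geq 0$, where
$$
w_K(x)=\|x\|^{m-n}\,\RR_m^*(s_K^{q-1})\left(\frac{x}{\|x\|}\right)\mbox{ \ for }x\neq o.
$$
Finally, we note that
\begin{equation}
\label{line}
\R x\cap{\rm int}\,K\neq\emptyset\mbox{ \ for }x\in\partial^+K,
\end{equation}
since otherwise $K$ would have a supporting hyperplane at $x$ containing $o$. We set $s_K(\xi)^{q-1}=0$ whenever $s_K(\xi)=0$. By \eqref{line}, this convention does not affect \eqref{A-def} or \eqref{A-boundary}.

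\section{On the variation of the centro-sectional functional}
\label{secvariation}

\begin{lemma}
\label{density}
Let $K\in\mathcal{K}^n_o$ be a convex body with $K\subset RB^n$. There is a $\gamma>0$ such that every convex body $L$ with $K\subset L\subset RB^n$ satisfies
\begin{enumerate}
\item[(i)] $w_L(x)\geq\gamma\|x\|^q$ for $x\in L\backslash\{o\}$;
\item[(ii)] $w_L(x)\geq\gamma\|x\|^{m-n}$ for $x\in L\backslash\{o\}$, provided that $m\geq 2$;
\item[(iii)] $\PS(L)-\PS(K)\geq\gamma\int_{L\backslash K}\|x\|^q\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
We decrease $\gamma$ from step to step if necessary. Note that $s_L^{q-1}\geq s_L^q/(\omega_mR^m)$.

If $m=1$, then $\RR_1^*F(u)=\frac{2}{n\omega_n}F(\R u)$. As $s_L(\R x)\geq\|x\|$ and $\|x\|^{1-n}\geq R^{1-n}$, we get (i).

If $m\geq 2$, fix a ball $D\subset K$ of positive radius. The function $s_D(\xi)=\HH^m(D\cap\xi)$ is continuous, and hence so is $\RR_m^*(s_D^q)$. The latter is positive at every $u\in S^{n-1}$, because some $m$-dimensional subspace contains both $u$ and the center of $D$. So it has a positive minimum. Now $s_L\geq s_D$ gives (ii), and (i) follows as $\|x\|\leq R$.

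For (iii), use $1-\tau^q\geq\min\{1,q\}(1-\tau)$ for $\tau\in[0,1]$. It gives
$$
s_L^q-s_K^q\geq\min\{1,q\}\,s_L^{q-1}(s_L-s_K).
$$
By \eqref{duality-space} with $X=L\backslash K$, the integral of $s_L^{q-1}(s_L-s_K)$ over $\Gr$ equals $\int_{L\backslash K}w_L(x)\,dx$. Thus (iii) follows from (i).
\end{proof}

In the next statement, the origin may lie on $\partial K$.

\begin{prop}
\label{variation}
Let $K\in\mathcal{K}^n_o$ be a convex body, let $\varphi:S^{n-1}\to\R$ be continuous, and for $t\in\R$, let
$$
K_t=\{x\in\R^n:\langle x,v\rangle\leq h_K(v)e^{t\varphi(v)}\;\;\forall v\in S^{n-1}\}.
$$
Then $\Aq(K,\cdot)$ is finite, and
$$
\left.\frac{d}{dt}\,\PS(K_t)\right|_{t=0}=q\int_{S^{n-1}}\varphi\,d\Aq(K,\cdot).
$$
\end{prop}

\begin{proof}
Put $M=\max|\varphi|$. Since $h_K\geq 0$, we have
\begin{equation}
\label{sandwich}
e^{-M|t|}K\subset K_t\subset e^{M|t|}K.
\end{equation}
Define $f=\varrho_K^m\cdot\varphi\circ\alpha_K$ on $\Theta_K$, and $f=0$ elsewhere on $S^{n-1}$. We claim that
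\begin{equation}
\label{radial-derivative}
\left.\frac{d}{dt}\,\frac{\varrho_{K_t}(u)^m}{m}\right|_{t=0}=f(u)\mbox{ \ for }u\in S^{n-1}\backslash N_K.
\end{equation}
If $\varrho_K(u)=0$, then $\varrho_{K_t}(u)=0$ for all $t$ by \eqref{sandwich}. So let $u\in\Theta_K$, $x=\varrho_K(u)u$ and $v=\nu_K(x)$. Write $\varrho_{K_t}(u)=\lambda_t\varrho_K(u)$, where $\lambda_t\to 1$ as $t\to 0$ by \eqref{sandwich}. As $\lambda_tx\in\partial K_t$, compactness provides a $v_t\in S^{n-1}$ with
$$
\lambda_t\langle x,v_t\rangle=h_K(v_t)e^{t\varphi(v_t)}\geq\langle x,v_t\rangle e^{t\varphi(v_t)}.
$$
By the equality, every limit point of $v_t$ as $t\to 0$ is an exterior normal to $K$ at $x$. Hence $v_t\to v$, and $\langle x,v_t\rangle\to\langle x,v\rangle>0$. On the other hand, $\lambda_t\langle x,v\rangle\leq h_K(v)e^{t\varphi(v)}=\langle x,v\rangle e^{t\varphi(v)}$. For small $|t|$, we obtain
$$
e^{t\varphi(v_t)}\leq\lambda_t\leq e^{t\varphi(v)}.
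$$
So $\lambda_t$ has derivative $\varphi(v)$ at $t=0$, which proves \eqref{radial-derivative}.

By \eqref{sandwich}, the difference quotients at $t=0$ of $\varrho_{K_t}(u)^m$ and of $s_{K_t}(\xi)^q$ are bounded uniformly in $u$, $\xi$ and $0<|t|\leq 1$. Hence we may differentiate under both integral signs below. By \eqref{null} and by \eqref{duality} for the functions $\mathbf{1}_{N_K}$ and $1$, almost every $\xi$ satisfies $\HH^{m-1}(N_K\cap\xi)=0$. For such a $\xi$, \eqref{radial-derivative} and $s_{K_t}=\RR_m(\varrho_{K_t}^m/m)$ give
$$
\left.\frac{d}{dt}\,s_{K_t}(\xi)^q\right|_{t=0}=q\,s_K(\xi)^{q-1}\,\RR_mf(\xi).
$$
This also holds if $s_K(\xi)=0$, as then $s_{K_t}(\xi)=0$ for all $t$ by \eqref{sandwich}. Since $s_K^{q-1}\RR_m|f|\leq Mm\,s_K^q$ is bounded, we may apply \eqref{duality} to the positive and negative parts of $f$, with finite results. Therefore,
\begin{align*}
\left.\frac{d}{dt}\,\PS(K_t)\right|_{t=0}&=q\int_{\Gr}s_K^{q-1}\,\RR_mf\,d\nu_{n,m}\\
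&=q\int_{S^{n-1}}f\cdot\RR_m^*(s_K^{q-1})\,d\HH^{n-1}=q\int_{S^{n-1}}\varphi\,d\Aq(K,\cdot).
\end{align*}
The case $\varphi\equiv 1$ shows that $\Aq(K,\cdot)$ is finite.
\end{proof}

\section{Some properties of the extremal body and of the solutions}
\label{secextremal}

\begin{prop}
\label{extremal}
Let $p>1$, and let $\mu$ be a finite Borel measure on $S^{n-1}$ that is not concentrated on a closed hemisphere. For $L\in\mathcal{K}^n_o$, put $I(L)=\int_{S^{n-1}}h_L^p\,d\mu$. Then $\PS$ attains its maximum on $\mathcal{F}=\{L\in\mathcal{K}^n_o:I(L)\leq 1\}$. Any maximizer $K$ is a convex body with $\PS(K)>0$, and it satisfies
\begin{enumerate}
\item[(i)] $d\Aq(K,\cdot)=m\PS(K)\,h_K^p\,d\mu$;
\item[(ii)] $\HH^{n-1}(\Xi_K)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The continuous function $u\mapsto\int_{S^{n-1}}\max\{\langle u,v\rangle,0\}^p\,d\mu(v)$ is positive on $S^{n-1}$, so its minimum $c$ is positive. We have $I(L)\geq c\|x\|^p$ for $x\in L\in\mathcal{K}^n_o$. Hence $\mathcal{F}$ is compact by the Blaschke selection theorem, and some maximizing sequence tends to a $K\in\mathcal{F}$. For any $\varepsilon>0$, its terms eventually lie in $K+\varepsilon B^n$, and $\PS(K+\varepsilon B^n)\to\PS(K)$ as $\varepsilon\to 0^+$ by dominated convergence. Thus $K$ is a maximizer.

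Now let $K$ be any maximizer. As $\mathcal{F}$ contains a ball centered at $o$, we have $\PS(K)>0$. By \eqref{duality-space} with $F\equiv 1$ and $X=K$, it follows that $K$ has positive volume. Homogeneity shows that $I(K)=1$, and that every convex body $L\in\mathcal{K}^n_o$ satisfies
\begin{equation}
\label{maximality}
\PS(L)\leq\PS(K)\,I(L)^{\frac{mq}{p}}.
\end{equation}

For (i), take a continuous $\varphi$ and the bodies $K_t$ of Proposition~\ref{variation}. Since $h_{K_t}\leq h_Ke^{t\varphi}$, \eqref{maximality} gives
$$
\PS(K_t)\leq\PS(K)\left(\int_{S^{n-1}}h_K^pe^{pt\varphi}\,d\mu\right)^{\frac{mq}{p}}\mbox{ \ for }t\in\R,
$$
with equality at $t=0$. So the two sides have the same derivative at $t=0$, that is,
$$
q\int_{S^{n-1}}\varphi\,d\Aq(K,\cdot)=mq\,\PS(K)\int_{S^{n-1}}\varphi\,h_K^p\,d\mu.
$$
As $\varphi$ is arbitrary, (i) follows.

For (ii), fix $z\in{\rm int}\,K$, and let $L_t$ be the convex hull of $K$ and the point $-tz$, where $0<t\leq 1$. Then $h_{L_t}^p\leq h_K^p+t^p\|z\|^p$, and hence $I(L_t)\leq 1+O(t^p)$. By Lemma~\ref{density} (iii) and \eqref{maximality},
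\begin{equation}
\label{cost}
\gamma\int_{L_t\backslash K}\|y\|^q\,dy\leq\PS(L_t)-\PS(K)=O(t^p),
\end{equation}
where $\gamma>0$ does not depend on $t$.

If $x\in\Xi_K$, then the supporting hyperplane at $x$ passes through $o$. So $\langle z,\nu_K(x)\rangle<0$, and $-tz$ lies strictly beyond this hyperplane. Thus $x$ is the first point of $K$ on the ray from $-tz$ through $x$. It follows that
$$
(\tau,x)\mapsto\tau x-(1-\tau)tz
$$
maps $(0,1)\times\Xi_K$ injectively into $L_t\backslash K$. Its Jacobian is $\tau^{n-1}|\langle x+tz,\nu_K(x)\rangle|=t\,\tau^{n-1}|\langle z,\nu_K(x)\rangle|$. The area formula and \eqref{cost} yield
$$
\int_{\Xi_K}\int_0^1\|\tau x-(1-\tau)tz\|^q\,\tau^{n-1}\,|\langle z,\nu_K(x)\rangle|\,d\tau\,d\HH^{n-1}(x)=O(t^{p-1}).
$$
Letting $t\to 0^+$ and using $p>1$, we obtain
$$
\int_{\Xi_K}\|x\|^q\,|\langle z,\nu_K(x)\rangle|\,d\HH^{n-1}(x)=0.
$$
The integrand is positive on $\Xi_K\backslash\{o\}$, which proves (ii).
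\end{proof}

\begin{prop}
\label{solutions}
Let $p>1$, let $\mu$ be a finite Borel measure on $S^{n-1}$, and let the convex body $K\in\mathcal{K}^n_o$ satisfy \eqref{problem}. Then $\mu$ is not concentrated on a closed hemisphere. In each of the cases {\rm (a)}, {\rm (b)}, {\rm (c)} of Theorem~\ref{main}, we have $o\in{\rm int}\,K$, and in case {\rm (c)}, $K$ is a polytope.
\end{prop}

\begin{proof}
The set $\partial^+K$ has full measure in $\partial K$, and $\langle x,\nu_K(x)\rangle w_K(x)$ is positive on it by Lemma~\ref{density} (i). Hence \eqref{problem} and \eqref{A-boundary} show that for any Borel set $\eta\subset S^{n-1}$,
\begin{equation}
\label{abs-cont}
\mu(\eta)=0\mbox{ \ implies \ }\HH^{n-1}(\nu_K^{-1}(\eta))=0.
\end{equation}
If $\eta$ is the open hemisphere centered at $u$, then $\HH^{n-1}(\nu_K^{-1}(\eta))$ is at least the $(n-1)$-volume of the projection of $K$ to $u^\bot$, which is positive. So $\mu(\eta)>0$, proving the first assertion.

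\medskip

\noindent{\bf Case 1.} (a) or (b) holds.

Suppose that $o\in\partial K$. Put $a=m$ in case (a) and $a=q$ in case (b), so that $p\geq a$. There is a $\gamma>0$ with
$$
w_K(x)\geq\gamma\|x\|^{a-n}\mbox{ \ for }x\in\partial^+K.
$$
In case (a), this is Lemma~\ref{density} (ii). In case (b), \eqref{line} shows that the chord $K\cap\R x$ has the endpoints $o$ and $x$, and hence $w_K(x)=\frac{2}{n\omega_n}\|x\|^{q-n}$.

Let $K\subset RB^n$. Using \eqref{A-boundary}, $p>1$, $\langle x,\nu_K(x)\rangle\leq\|x\|\leq R$ and $\HH^{n-1}(\Xi_K)=0$, we get
\begin{align*}
\Ap(K,S^{n-1})&=\int_{\partial^+K}\langle x,\nu_K(x)\rangle^{1-p}\,w_K(x)\,d\HH^{n-1}(x)\\
&\geq\gamma R^{a-p}\int_{\partial K}\|x\|^{1-n}\,d\HH^{n-1}(x).
\end{align*}
The last integral diverges, because near $o$, the boundary of $K$ is a Lipschitz graph through $o$ over an $(n-1)$-dimensional ball. This contradicts \eqref{problem}.

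\medskip

\noindent{\bf Case 2.} (c) holds.

Let $X$ be the union of the finitely many supporting hyperplanes of $K$ whose exterior unit normal $v$ satisfies $v\in{\rm supp}\,\mu$ and $h_K(v)>0$. By \eqref{abs-cont} and $\HH^{n-1}(\Xi_K)=0$, almost every point of $\partial K$ lies in $X$. Such points are dense in $\partial K$, and $X$ is closed, so $\partial K\subset X$. Therefore $K$ is a polytope, and $o\notin X$ gives $o\in{\rm int}\,K$.
\end{proof}

\section{The proof of Theorem~\ref{main}}
\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $\mu$ is not concentrated on a closed hemisphere, and let $K_0$ be a maximizer from Proposition~\ref{extremal}. As $p\neq mq$, there is a $\lambda>0$ with $\lambda^{p-mq}=m\PS(K_0)$. The body $K=\lambda K_0$ satisfies $\HH^{n-1}(\Xi_K)=0$ and
$$
d\Aq(K,\cdot)=\lambda^{mq}\,m\PS(K_0)\,h_{K_0}^p\,d\mu=h_K^p\,d\mu.
$$
In particular, $\Ap(K,S^{n-1})=\mu(\{h_K>0\})<\infty$, so $K$ solves \eqref{problem}.

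The necessity of the condition on $\mu$ is part of Proposition~\ref{solutions}. The same proposition shows that in the cases (a), (b) and (c), every solution $K$ lies in $\mathcal{K}^n_{(o)}$, and is a polytope in case (c). Then $h_K>0$ on $S^{n-1}$, and hence $\Ap(K,\cdot)=\mu$.
\end{proof}

\end{document}
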